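# A short proof of the Cornean–Monaco theorem on time-reversal symmetric unitary families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cornean and Monaco classified time-reversal symmetric families of unitary matrices on the 2-torus, approximated them by families with minimal degeneracy, and constructed two-step logarithms. This yields localized Wannier functions in three dimensions. We give a short, self-contained proof of all these statements. One perturbation, depending on a single constant matrix, removes all avoidable degeneracies. One formula then gives the logarithm. The same argument gives the explicit homotopies between topologically obstructed families that Cornean and Monaco asked for.

## 1. The theorem

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with $0\le d\le2$, and let $F=\{0,\frac12\}^d$ be the fixed set of $k\mapsto-k$. A *family* is a continuous map $\mathbb T^d\to M_m(\mathbb C)$. Norms and limits of families are uniform. We treat two cases together:

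- *bosonic:* $\sigma=1$ and $\varepsilon=\mathbf 1$;
- *fermionic:* $\sigma=-1$, $m$ is even, and $\varepsilon=\begin{pmatrix}0&\mathbf 1\\-\mathbf 1&0\end{pmatrix}$.

A *sewing matrix* is a unitary family $w$ with
$$w(-k)^t=\sigma\,w(k).\tag{1}$$
The constant $\varepsilon$ is an example. A family $A$ is *$w$-symmetric* if
$$A(-k)^t=w(k)A(k)w(k)^{-1}.\tag{2}$$
A unitary family $u$ is $w$-symmetric exactly when $wu$ is a sewing matrix.

A *matching family* is an $\varepsilon$-symmetric unitary family. An *equivariant homotopy* is a homotopy through matching families. Thus $\alpha\mapsto\varepsilon\alpha$ identifies matching families with sewing matrices, and likewise their homotopies.

A $w$-symmetric family has *even spectrum*: its eigenvalues at $k$ and $-k$ agree, with multiplicities. We call a $w$-symmetric unitary family *generic* if all its eigenvalues are simple, except that when $\sigma=-1$ they are all exactly double at the points of $F$.

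**The invariant.** Let $w$ be a sewing matrix. Its determinant is even, so $\det w=e^{i\varphi_w}$ with $\varphi_w:\mathbb T^d\to\mathbb R$ continuous and even (see (E1) below). If $\sigma=-1$, then $w(p)$ is skew-symmetric for $p\in F$, and we set
$$\delta_w(p)=e^{-i\varphi_w(p)/2}\operatorname{Pf}w(p)\in\{\pm1\}.$$
Adding $2\pi$ to $\varphi_w$ reverses all these signs. So the class
$$\nu(w)=[\delta_w]\in\{\pm1\}^F/\{\pm1\}\cong\mathbb Z_2^{\,2^d-1}$$
is well defined. It is a homotopy invariant, since $\varphi_w$ can be chosen continuously along a homotopy. If $\sigma=1$, we let $\nu$ take values in the trivial group.

**Theorem.** *Let $d\le2$.*

**(a)** *Every matching family is a limit of generic matching families.*

**(b)** *Two matching families $\alpha_0,\alpha_1$ are equivariantly homotopic if and only if $\nu(\varepsilon\alpha_0)=\nu(\varepsilon\alpha_1)$. Every value of $\nu$ occurs. In particular, for $d=2$ there is one bosonic class and there are eight fermionic classes.*

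**(c)** *A matching family $\alpha$ that is equivariantly homotopic to $\mathbf 1$ is a limit of families $e^{ih}$, with $h$ an $\varepsilon$-symmetric Hermitian family. It has a two-step logarithm*
$$\alpha=e^{ih_2/2}\,e^{ih_1}\,e^{ih_2/2},\tag{3}$$
*where $h_1,h_2$ are $\varepsilon$-symmetric Hermitian families.*

**(d)** *Every unitary family $\alpha$ with even spectrum, in particular every matching family, is a limit of families $e^{ih}$ with simple, even spectrum, where $h$ is a Hermitian family. It has a representation (3) with Hermitian families $h_1,h_2$.*

Section 6 deduces the consequences for Bloch frames and Wannier functions.

## 2. Previous results and what is new

The theorem is due to Cornean and Monaco [CM], apart from the extensions listed below. Part (a) contains their Theorem 4.2, whose additional clustering condition near $F$ follows from continuity of the spectrum. Parts (c) and (d) contain their Theorems 4.3 and 4.6. Part (b) contains their Theorem 2.10 and Corollary 2.11: their Graf–Porta index on the coordinate circle through $p,q\in F$ is given by $\delta_w(p)\delta_w(q)$, and these products determine $\nu(w)$.

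Their proof uses the one-dimensional results of [CHN, CMT]. It removes degeneracies successively at the fixed points, along lines, along connecting segments, and in the interior. The last step uses finite covers and a double induction on the size and number of eigenvalue clusters. Rank two is treated separately. The classification is a further argument, based on $\pi_2(U(m))=0$.

Other approaches give parts of the result.

- Fiorenza, Monaco and Panati [FMP1, FMP2] construct symmetric Bloch frames cell by cell.
- Cornean, Monaco and Moscolari [CMM] use non-degenerate approximants to obtain two-step logarithms without symmetry.
- The simplest construction of periodic frames that I know is the column interpolation of Gontier, Levitt and Siraj-Dine [GLS]. It is an induction on the rank. It does not preserve time-reversal symmetry or produce two-step logarithms.
- De Nittis and Gomi [DG] study fermionic sewing matrices by equivariant cohomology.
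- Manzoni, Monaco and Peluso [MMP] recently classified projection-valued maps in all ten symmetry classes for $d\le2$, using symmetric pseudo-periodic bases. Their classes CI and DIII, in minimal ambient dimension, correspond to (b).

**What is new** is the proof, which rests on three observations.

1. The odd function $z=\sin2\pi k_1+i\sin2\pi k_2$ vanishes exactly on $F$. It gives a global symmetric perturbation, (4), that replaces all the local ones.
2. An argument of the determinant selects a branch cut canonically. The Pfaffian sign says whether that cut is blocked by a Kramers pair.
3. Neither step needs $\varepsilon$ to be constant. So the classification follows from the construction of logarithms.

The proof of the theorem uses no induction on rank or dimension, no gluing, no higher homotopy groups, and no result from the papers above.

It also gives slightly more than [CM]. Part (a) drops their null-homotopy assumption, and (d) needs only even spectrum. Moreover, any two sewing matrices with equal invariants are joined by a path $we^{ith}$ together with two arbitrarily short explicit segments. Constructing explicit homotopies between obstructed families was posed as an open problem in [CM, §6].

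Several ingredients are classical. The codimension-three count for repeated eigenvalues is due to von Neumann and Wigner [vNW]. Phillips [P] used it, without symmetry, to approximate unitaries over two-dimensional spaces by exponentials. Lemma 2 is the usual Weyl alcove description of conjugacy classes. The Pfaffian signs, and their interpretation through Kramers pairs switching partners, come from Fu and Kane [FK].

Beyond linear algebra and elementary analysis, we use two standard facts.

- A smooth map from a manifold of dimension less than $n$ to $\mathbb R^n$ has image of measure zero.
- A nonzero real-analytic function on a connected open subset of $\mathbb R^n$ has zero set of measure zero.

The construction requires choosing one small matrix outside a null set, so a random choice succeeds with probability one. The construction in [CM] makes a sequence of choices of this kind.

## 3. Elementary facts

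**(E1) Even arguments.** *A continuous even map $f:\mathbb T^d\to U(1)$ has a continuous even argument on $\mathbb T^d$.*

Lift $f$ to $\varphi:\mathbb R^d\to\mathbb R$. The functions $\varphi(k)-\varphi(-k)$ and $\varphi(k+n)-\varphi(k)$, for $n\in\mathbb Z^d$, take values in $2\pi\mathbb Z$ and so are constant. The first vanishes at $k=0$. The second then vanishes at $k=-n/2$.

**(E2) Polar parts.** On invertible matrices, the map
$$\operatorname{pol}Y=Y(Y^*Y)^{-1/2}=(YY^*)^{-1/2}Y\in U(m)$$
is real-analytic, fixes unitaries, and satisfies $\operatorname{pol}(\sigma Y^t)=\sigma(\operatorname{pol}Y)^t$. So it preserves (1).

Convolving with an even mollifier and applying $\operatorname{pol}$ approximates any unitary family by smooth unitary families, and any sewing matrix by smooth sewing matrices.

Sewing matrices with $\|w-w'\|<2$ are joined through sewing matrices by the *segment* $\operatorname{pol}((1-t)w+tw')$, $0\le t\le 1$. Indeed, $(1-t)w+tw'$ is at distance less than $1$ from $w$ or from $w'$, so it is invertible. In particular $\nu(w)=\nu(w')$.

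**(E3) Functional calculus and Kramers degeneracy.** Let $u$ be a $w$-symmetric unitary family. Any function $f$ on the spectrum of $u(k)$ agrees there with a polynomial, so (2) gives
$$f(u(-k))^t=w(k)f(u(k))w(k)^{-1}.$$
Suppose $\sigma=-1$ and $p\in F$. For a spectral projection $Q$ of $u(p)$, this identity shows that $w(p)Q$ is skew-symmetric, and hence has even rank. So every eigenvalue of $u(p)$ has even multiplicity.

**(E4) Real and Kramers bases.** Let $\Theta$ be an antiunitary operator on an $m$-dimensional space, with $\Theta^2=\sigma$. By Gram–Schmidt there is an orthonormal basis of $\Theta$-fixed vectors if $\sigma=1$, and one of the form $\xi_1,\dots,\xi_{m/2},\Theta\xi_1,\dots,\Theta\xi_{m/2}$ if $\sigma=-1$.

## 4. The perturbation and the logarithm

Put $z(k)=\sin2\pi k_1+i\sin2\pi k_2$, where absent coordinates are set to zero. For $X\in M_m(\mathbb C)$ put $X_\pm=\frac12(X\pm\sigma X^t)$. Then $X=X_++X_-$ and $X_\pm^t=\pm\sigma X_\pm$.

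**Lemma 1.** *Let $v$ be a smooth unitary family. For almost every $X$ with $\|X\|<\frac13$, the following hold.*

*(i) The family $\operatorname{pol}(v+X)$ has simple spectrum everywhere.*

*(ii) If $v$ is a sewing matrix and $w$ is a given smooth sewing matrix, then*
$$u_X=w^{-1}\operatorname{pol}\,(v+X_++zX_-)\tag{4}$$
*is $w$-symmetric and generic.*

*Proof.* We start with (ii). The family $v+X_++zX_-$ is invertible, because $(1+\sqrt2)\|X\|<1$. It satisfies (1), because $z$ is odd. So $u_X$ is $w$-symmetric by (E2). For the spectral statements we may assume $m\ge2$.

*Points outside $F$.* The unitaries with a repeated eigenvalue form the image of the smooth map
$$\rho([g],\lambda)=g\operatorname{diag}(\lambda_1,\lambda_1,\lambda_2,\dots,\lambda_{m-1})\,g^{-1}$$
on the manifold
$$N=\frac{U(m)}{U(2)\times U(1)^{m-2}}\times U(1)^{m-1},\qquad\dim N=m^2-3.$$
For $k\notin F$, the linear map $L_kX=X_++z(k)X_-$ is invertible, and its inverse depends smoothly on $k$. If $u_X(k)$ has a repeated eigenvalue, the polar decomposition of $v(k)+L_kX$ gives
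$$X=L_k^{-1}\big(w(k)\rho(n)H-v(k)\big)$$
for some $n\in N$ and some Hermitian $H$. The right side is a smooth function of $(k,n,H)$, which ranges over a manifold of dimension
$$d+(m^2-3)+m^2<2m^2=\dim_{\mathbb R}M_m(\mathbb C).$$
So these $X$ form a null set. The same argument, with $w=\mathbf 1$, $L_k=\mathrm{id}$ and $k$ ranging over all of $\mathbb T^d$, proves (i).

*Points $p\in F$.* Let $r=m$ if $\sigma=1$, and $r=m/2$ if $\sigma=-1$. By (E3), it suffices to show that $u_X(p)$ has at least $r$ distinct eigenvalues for almost every $X$.

Let $V=\{Y:Y^t=\sigma Y\}$. For invertible $Y\in V$, put $U=w(p)^{-1}\operatorname{pol}Y$, and let $G(Y)$ be the Hilbert–Schmidt Gram determinant of $\mathbf 1,U,\dots,U^{r-1}$. Then $G$ is real-analytic, and $G(Y)\ne0$ exactly when $U$ has at least $r$ distinct eigenvalues. The domain of $G$ is connected, since the complex line through two invertible matrices contains only finitely many singular ones.

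To see that $G\not\equiv0$, apply (E4) to $\Theta\xi=\overline{w(p)\xi}$. This splits $\mathbb C^m$ orthogonally into $r$ invariant lines or planes. Their projections $Q_j$ commute with $\Theta$, which means that $w(p)Q_j=Q_j^tw(p)$. So for distinct $\lambda_j\in U(1)$, the unitary $Y=w(p)\sum_j\lambda_jQ_j$ lies in $V$ and has $G(Y)\ne0$.

Hence $G\ne0$ almost everywhere. Since $X\mapsto X_+$ is a linear map onto $V$, we get $G(v(p)+X_+)\ne0$ for almost every $X$. ∎

**Lemma 2.** *Let $U\in U(m)$ and $s\in\mathbb R$ satisfy $e^{is}=\det U$. There is a unique way to write the eigenvalues of $U$, with multiplicity, as $e^{i\phi_1},\dots,e^{i\phi_m}$ with*
$$\phi_1\le\dots\le\phi_m\le\phi_1+2\pi,\qquad\phi_1+\dots+\phi_m=s.\tag{5}$$
*The numbers $\phi_j(U,s)$ are continuous in $(U,s)$.*

*Proof.* List all real $x$ for which $e^{ix}$ is an eigenvalue, with multiplicity, as a nondecreasing sequence $(x_j)_{j\in\mathbb Z}$. Then $x_{j+m}=x_j+2\pi$. Call $m$ consecutive terms a *window*.

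Every window satisfies the inequalities in (5). Conversely, any choice of phases satisfying them is a window, because its translates by $2\pi\mathbb Z$, placed end to end, form the list. The sum of a window is an argument of $\det U$, and moving the window one step to the right adds $2\pi$ to the sum. So exactly one window has sum $s$.

The phases are locally bounded, since $|\phi_j-s/m|\le2\pi$. The conditions (5) and $\det(\lambda-U)=\prod_j(\lambda-e^{i\phi_j})$ pass to limits. So uniqueness implies continuity. ∎

Call $(U,s)$, or its window, *gapped* if $\phi_m<\phi_1+2\pi$. This says that the last term of the window differs from the next term of the list. Therefore:

- if all eigenvalues are simple, every window is gapped;
- if all eigenvalues are double, exactly every second window is gapped.

For a gapped pair, put $c=\frac12(\phi_1+\phi_m)$. Then $|\phi_j-c|<\pi$ for all $j$, so the principal logarithm defines
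$$\ell(U,s)=c\,\mathbf 1-i\operatorname{Log}(e^{-ic}U).\tag{6}$$
This matrix is Hermitian and has eigenvalues $\phi_j$. It has trace $s$, satisfies $e^{i\ell}=U$, and is continuous on the set of gapped pairs.

**Lemma 3.** *Let $u$ be a generic $w$-symmetric unitary family with $\nu(wu)=\nu(w)$. Then $u=e^{ih}$ for a $w$-symmetric Hermitian family $h$.*

*Proof.* The function $s=\varphi_{wu}-\varphi_w$ is a continuous even argument of $\det u$. If $\sigma=-1$, add $2\pi$ to $\varphi_{wu}$ if necessary, so that $\delta_{wu}=\delta_w$. Then
$$\operatorname{Pf}(w(p)u(p))=e^{is(p)/2}\operatorname{Pf}w(p)\qquad(p\in F).\tag{7}$$

We claim that $(u(k),s(k))$ is gapped for every $k$. Only the case $\sigma=-1$, $k=p\in F$ needs proof. Choose $s'$ so that $(u(p),s')$ is gapped, and put $g=e^{i\ell(u(p),s')/2}$. This matrix is a function of $u(p)$, so (E3) gives
$$w(p)u(p)=w(p)g^2=g^tw(p)g.$$
Taking Pfaffians,
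$$\operatorname{Pf}(w(p)u(p))=\det g\,\operatorname{Pf}w(p)=e^{is'/2}\operatorname{Pf}w(p).$$
Comparison with (7) gives $s(p)-s'\in4\pi\mathbb Z$. The two windows therefore differ by an even number of steps, which proves the claim.

So $h(k)=\ell(u(k),s(k))$ is a Hermitian family with $e^{ih}=u$. Since $s$ and the spectrum of $u$ are even, the number $c$ in (6) is the same at $k$ and $-k$. By (E3), $h$ is $w$-symmetric. ∎

## 5. Proof of the theorem

**(a)** Apply Lemma 1(ii) with $w=\varepsilon$, with $v$ a smooth sewing matrix close to $\varepsilon\alpha$, and with $X$ small.

**(b)** We know that $\nu$ is a homotopy invariant. Suppose $\nu(\varepsilon\alpha_0)=\nu(\varepsilon\alpha_1)$. Take smooth sewing matrices $w$ close to $\varepsilon\alpha_0$ and $v$ close to $\varepsilon\alpha_1$. Choose $X$ small in Lemma 1(ii), so that $wu_X$ is close to $\varepsilon\alpha_1$.

By (E2), $\nu(wu_X)=\nu(w)$. Lemma 3 gives $u_X=e^{ih}$ with $h$ Hermitian and $w$-symmetric. Then $e^{ith}$ is $w$-symmetric too, so
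$$t\longmapsto w\,e^{ith},\qquad 0\le t\le1,$$
is a path of sewing matrices from $w$ to $wu_X$. The segments of (E2) join its ends to $\varepsilon\alpha_0$ and $\varepsilon\alpha_1$.

To realize every value of $\nu$ when $\sigma=-1$, take an even continuous real function $M$ with prescribed values $\pm1$ on $F$. A polynomial in the functions $\cos2\pi k_j$ will do. Then
$$\frac1{\sqrt{M^2+|z|^2}}\begin{pmatrix}z&M\\-M&\bar z\end{pmatrix}\oplus\begin{pmatrix}0&1\\-1&0\end{pmatrix}^{\oplus(m/2-1)}$$
is a sewing matrix with determinant $1$ and with Pfaffian $M(p)$ at each $p\in F$.

**(c)** A generic approximant $u$ from (a) with $\|u-\alpha\|<2$ satisfies $\nu(\varepsilon u)=\nu(\varepsilon\alpha)=\nu(\varepsilon)$. By Lemma 3, $u=e^{ih_2}$ with $h_2$ Hermitian and $\varepsilon$-symmetric. This proves the approximation statement.

The unitary family $\gamma=e^{-ih_2/2}\alpha e^{-ih_2/2}$ is $\varepsilon$-symmetric, and $\|\gamma-\mathbf 1\|=\|\alpha-u\|<2$. So $h_1=-i\operatorname{Log}\gamma$ is a Hermitian family. It is $\varepsilon$-symmetric by (E3), and (3) holds.

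**(d)** By (E1), $\det\alpha$ has a continuous even argument $s$. By (E2) and Lemma 1(i), there are unitary families $u_n\to\alpha$ with simple spectrum. For large $n$, the function $s_n=s+\operatorname{Arg}\det(\alpha^{-1}u_n)$ is a continuous argument of $\det u_n$, and $s_n\to s$.

Write $u_n=\sum_je^{i\phi_{n,j}}Q_{n,j}$, where $\phi_{n,j}=\phi_j(u_n,s_n)$. The spectral projections $Q_{n,j}$ are continuous because the eigenvalues are continuous and simple. Define
$$H_n(k)=\sum_j\tfrac12\big(\phi_{n,j}(k)+\phi_{n,j}(-k)\big)\,Q_{n,j}(k).$$
The inequalities in (5) are strict for $u_n$, and they stay strict under averaging. So $e^{iH_n}$ has simple, even spectrum.

By Lemma 2 and compactness, $\phi_{n,j}$ converges uniformly to $\phi_j(\alpha,s)$, which is even. Hence $\|e^{iH_n}-u_n\|\to0$, and so $e^{iH_n}\to\alpha$. To obtain (3), take $h_2=H_n$ with $n$ large and define $h_1$ as in (c). ∎

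## 6. Bloch frames and Wannier functions

For completeness we include the standard reduction by parallel transport, following [CHN, CMT, CM].

Let $P(k)$, $k\in\mathbb T^D$, be rank-$m$ orthogonal projections on a Hilbert space $\mathcal H$, of class $C^1$ in $k$. Assume $\theta P(k)\theta^{-1}=P(-k)$, where $\theta$ is antiunitary and $\theta^2=\sigma$.

A *frame* is a continuous map on $\mathbb T^D$ whose values are isometries $\Xi(k):\mathbb C^m\to\mathcal H$ with range $\operatorname{Ran}P(k)$. It is *symmetric* if $\Xi(-k)=\theta\,\Xi(k)\,C$, where $C\xi=\varepsilon\bar\xi$.

**Corollary.** *Let $D\le3$. A frame always exists. If $\sigma=1$, a symmetric frame exists. If $\sigma=-1$, a symmetric frame exists exactly when the successive $\mathbb Z_2$ invariants constructed below vanish. There are none for $D\le1$, one for $D=2$, and four for $D=3$. If $P$ is real-analytic, these frames can be chosen real-analytic, so that their Fourier coefficients, the Wannier functions, decay exponentially.*

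*Proof.* At the origin, (E4) gives a symmetric frame. We add one coordinate at a time. Suppose $\Phi(k)$ is a frame for $P(0,k)$, where $k\in\mathbb T^d$ and $d\le2$.

Solve $\partial_tT=[\partial_tP,P]\,T$ with $T(0,k)=\mathbf 1$. The solution is continuous and unitary, and it maps $\operatorname{Ran}P(0,k)$ onto $\operatorname{Ran}P(t,k)$. Uniqueness of solutions gives
$$T(t+1,k)=T(t,k)T(1,k),\qquad\theta\,T(t,k)\,\theta^{-1}=T(-t,-k).$$
Put $\Psi(t,k)=T(t,k)\Phi(k)$ and $\alpha(k)=\Phi(k)^*T(1,k)\Phi(k)$. Then
$$\Psi(t+1,k)=\Psi(t,k)\alpha(k),\qquad\alpha(k)=\Psi(-\tfrac12,k)^*\,\Psi(\tfrac12,k).\tag{8}$$

*Frames.* Since $\theta T(1,k)\theta^{-1}=T(1,-k)^{-1}$, the map $\theta$ sends the $\lambda$-eigenspace of $T(1,k)$ in $\operatorname{Ran}P(0,k)$ onto the $\lambda$-eigenspace of $T(1,-k)$ in $\operatorname{Ran}P(0,-k)$. So $\alpha$ has even spectrum, whether or not $\Phi$ is symmetric. Take $h_1,h_2$ from (d) and set
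$$\Xi(t,k)=\Psi(t,k)\,e^{-ith_2(k)}e^{-ith_1(k)},\qquad|t|\le\tfrac12.\tag{9}$$
By (3) and (8), $\Xi(\frac12,k)=\Xi(-\frac12,k)$. So $\Xi$ is a frame on $\mathbb T^{d+1}$.

*Symmetric frames.* Note that $\varepsilon$-symmetry of a family $A$ is equivalent to $A(-k)^*=C^{-1}A(k)C$. Also, $(\theta YC)^*(\theta ZC)=C^{-1}Y^*ZC$ for linear maps $Y,Z:\mathbb C^m\to\mathcal H$.

Suppose $\Phi$ is symmetric. Then $\Psi(-t,-k)=\theta\Psi(t,k)C$, so $\alpha$ is a matching family by (8). If $\nu(\varepsilon\alpha)$ is trivial, then (b) and (c) provide $\varepsilon$-symmetric $h_1,h_2$. These satisfy $e^{ith_j(-k)}=C^{-1}e^{-ith_j(k)}C$, so the frame (9) is symmetric.

Conversely, let $\Xi$ be any symmetric frame on $\mathbb T^{d+1}$. The unitary matrices $b=\Psi^*\Xi$ satisfy $b(-t,-k)=C^{-1}b(t,k)C$. Hence
$$b(-t,k)\,b(t,k)^*,\qquad0\le t\le\tfrac12,$$
is an equivariant homotopy from $\mathbf 1$ to $\alpha$.

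Thus a symmetric frame exists on $\mathbb T^{d+1}$ exactly when $\nu(\varepsilon\alpha)$ is trivial, whichever symmetric $\Phi$ was used. For $\sigma=1$ this always holds. For $\sigma=-1$, the steps $d=0,1,2$ contribute $0$, $1$ and $3$ invariants.

*Analyticity.* Let $\Xi'$ be a Fejér mean of $\Xi$ with $\|\Xi'-\Xi\|<1$. Then $Y=P\Xi'$ is injective, and it is real-analytic if $P$ is. So $Y(Y^*Y)^{-1/2}$ is a real-analytic frame. It is symmetric if $\Xi$ is, because the Fejér kernel is real and even. ∎
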